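\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\L{{\bf L}}
\def\C{\mathcal{C}}
\def\ve{\varepsilon}
\def\one{\mathbf{1}}
\def\dv{\operatorname{div}}

\begin{document}

\title{\bf On the rate of the vanishing viscosity limit for multidimensional
scalar conservation laws without bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For scalar conservation laws in several space dimensions,
\[
u_t+\dv F(u)~=~0,\qquad t\geq 0,\ x\in\T^d,
\]
the classical error estimate for approximations with viscosity $\nu$ is due to
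Kuznetsov. It requires a bound on the total variation, or on the $\L^1$ modulus
of continuity, of the initial data.

We determine what remains of it for data that are merely bounded, when the flux
is nondegenerate in the sense of Lions, Perthame and Tadmor. The $\L^1$ error at
any positive time is $O\big((\log|\log\nu|/|\log\nu|)^{1/2}\big)$, uniformly
over the data. For every $d\geq2$, the exponent $1/2$ is the best one valid for
this class of fluxes. The same two bounds hold for the best accuracy that any
numerical method can reach from the cell averages of the data.
\end{abstract}

\section{Introduction}

Consider a scalar conservation law on the torus $\T^d=\R^d/\mathbb Z^d$,
\begin{equation}\label{CL}
u_t+\dv F(u)~=~0,
\end{equation}
together with its viscous approximation
\begin{equation}\label{VCL}
u_t+\dv F(u)~=~\nu\,\Delta u,\qquad \nu>0.
\end{equation}
The initial data range over the set
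\[
\C~\doteq~\big\{u_0\in\L^\infty(\T^d)\ \big|\ 0\leq u_0\leq 1\big\},
\]
to which any bounded set of data is reduced by an affine change of the unknown.
Weak solutions of~\eqref{CL} are selected by the following criterion~\cite{Kr}.

\medskip
\noindent{\bf Kruzhkov entropy condition.} For every constant $k$, in the sense
of distributions,
\[
\partial_t|u-k|+\dv\big[\operatorname{sign}(u-k)\,(F(u)-F(k))\big]~\leq~0.
\]

\noindent
We write $S_t=S^0_t$ for the semigroup of entropy solutions, and $S^\nu_t$ for
the semigroup generated by~\eqref{VCL}. Kuznetsov~\cite{Ku} proved that
$\|S^\nu_Tu_0-S_Tu_0\|_{\L^1}=O(\sqrt\nu)$ if $u_0$ has bounded variation. His
method also gives a rate in terms of the $\L^1$ modulus of continuity of $u_0$
(see~\cite{BP,FL}), but it gives nothing uniform on $\C$. For a linear flux the
convergence is in fact not uniform.

A nonlinear flux changes the picture, because $S_T$ becomes compact. This was
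discovered by Lax~\cite{Lax54} for convex fluxes in one dimension, and proved in
any dimension by Lions, Perthame and Tadmor~\cite{LPT}. It is then natural to
ask how small the worst error over a bounded set of data is. This quantity
underlies Lax's analysis of the resolution of numerical methods~\cite{Lax78},
recently taken up in~\cite{ABC}. In one dimension the primitive of $u$ solves a
Hamilton--Jacobi equation, so the semigroup is stable in a weak norm; algebraic
rates based on stability of this kind go back to~\cite{NT}. No such structure is
available if $d\geq2$. The regularizing effect of~\cite{LPT} does not suffice
either: it degenerates as $t\to0$, and hence does not control the error created
in an initial layer. The results of Chen and Rascle~\cite{CR},
Vasseur~\cite{Va} and Panov~\cite{Pa} exclude such layers, but they are
qualitative. To our knowledge, no rate of convergence uniform on $\C$ was known
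in any dimension $d\geq 2$.

The purpose of this paper is to show that the rate is logarithmic, and to
identify its exponent. We work under the nondegeneracy condition of~\cite{LPT}:
\begin{itemize}
\item[{\bf (ND)}] $F\in C^2([0,1];\R^d)$, and there are $\alpha\in(0,1]$ and
$K\geq1$ such that
\[
\operatorname{meas}\big\{v\in[0,1]\ \big|\ |\tau+\xi\cdot F'(v)|\leq s\big\}
~\leq~K s^\alpha
\]
for all $s>0$ and all $(\tau,\xi)\in\R\times\R^d$ with $\tau^2+|\xi|^2=1$.
\end{itemize}
Our upper bound allows the data to be perturbed as well, in the weak norm
\[
\|w\|_*~\doteq~\sup\Big\{\int_{\T^d}w\,\varphi\,dx\ \Big|\
|\varphi|\leq1,\ |\nabla\varphi|\leq1\Big\}.
\]

\begin{theorem}\label{ThmU}
Let $F$ satisfy {\bf (ND)}, and let $T>0$. There is $h_0=h_0(F,T)>0$ such that,
if $0<h\leq h_0$, if $\nu,\nu'\in[0,h]$, and if $u_0,v_0\in\C$ satisfy
$\|u_0-v_0\|_*\leq h$, then
\begin{equation}\label{upper}
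\big\|S^\nu_Tu_0-S^{\nu'}_Tv_0\big\|_{\L^1}~\leq~\frac{C_d}{\sqrt\alpha}\,
\bigg(\frac{\log|\log h|}{|\log h|}\bigg)^{1/2},
\end{equation}
where $C_d$ depends only on $d$. In particular, the right-hand side with $h=\nu$
bounds $\|S^\nu_Tu_0-S_Tu_0\|_{\L^1}$ for all $u_0\in\C$.
\end{theorem}

When $1/h$ is an integer, we denote by $P_hu$ the function obtained by averaging
$u$ on each cube of the standard grid of mesh $h$.

\begin{theorem}\label{ThmL}
Let $d\geq2$, $k\geq2$ and $\beta>1/2$. There is a flux $F$ of class $C^k$,
satisfying {\bf (ND)} for some $\alpha>0$, with the following properties. For
every $T>0$ there is $c>0$ such that:
\begin{itemize}
\item[(i)] for every sufficiently large integer $1/h$, there are $u_0,v_0\in\C$
with
\begin{equation}\label{lower1}
P_hu_0~=~P_hv_0,\qquad\qquad
\big\|S_Tu_0-S_Tv_0\big\|_{\L^1}~\geq~c\,|\log h|^{-\beta};
\end{equation}
\item[(ii)] for every sufficiently small $\nu>0$,
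\begin{equation}\label{lower2}
\sup_{u_0\in\C}\big\|S^\nu_Tu_0-S_Tu_0\big\|_{\L^1}~\geq~c\,|\log\nu|^{-\beta}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
By~\eqref{lower1}, every method that uses only the cell averages $P_hu_0$ has a
worst-case error of at least $\frac c2|\log h|^{-\beta}$ for this flux, whatever
its order and its cost. Conversely, for any flux satisfying {\bf (ND)}, the rate
in~\eqref{upper} is attained by a monotone finite difference scheme started from
$P_hu_0$ mollified at the scale $h^{1/4}$. Indeed, the mollified datum is
$O(h^{1/4})$-close to $u_0$ in $\|\cdot\|_*$. Its total variation is
$O(h^{-1/4})$, so the error of the scheme is $O(h^{1/4})$ by~\cite{Ku}.
\end{remark}

\begin{remark}
The assumption $d\geq2$ in Theorem~\ref{ThmL} is necessary. If $d=1$, the
worst-case error is algebraic in $\nu$ for every flux satisfying {\bf (ND)}; see
Remark~\ref{Rem1d}.
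\end{remark}

The two theorems show that $1/2$ is the optimal exponent for the class
{\bf (ND)}. They do not give the optimal rate for each individual flux. The flux
of Theorem~\ref{ThmL} has finite smoothness, and its exponent $\alpha$ depends
on $k$, $\beta$ and $d$. For $C^\infty$ fluxes, such as the multidimensional
Burgers flux, Theorem~\ref{ThmU} applies but we do not know whether it can be
improved.

The proof of Theorem~\ref{ThmU} rests on a compactness estimate whose constant
does not depend on the flux or on the viscosity (Proposition~\ref{PropKey}). If
a solution loses little energy on a time interval, then it is already close to
its local average at the \emph{beginning} of that interval. The estimate is a
quantitative compensated compactness argument, in the line of~\cite{Ta,GP},
applied to thin bands of values. The idea of looking at a scale where the
dissipation is small comes from the proofs of the trace theorems~\cite{Va,Pa}.
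For Theorem~\ref{ThmL} we build data that pass one bit of information from each
scale to the next, through $N$ scales. Their values perform a martingale walk,
which leaves room for a signal of size almost $N^{-1/2}$. Hierarchies of
patterns in alternating directions were used by Depauw~\cite{De} and
Bressan~\cite{Br} to prove ill-posedness for transport equations and for
systems. Here the semigroup is an $\L^1$ contraction, so the signal cannot be
amplified and must be transmitted almost without loss.

Section~\ref{sec:not} fixes the notation and recalls the facts that we need. The
upper bound is proved in Section~\ref{sec:up}, and the lower bounds in
Section~\ref{sec:low}.

\section{Notations and preliminaries}\label{sec:not}

We use the following notation.
\begin{itemize}
\item $\|\cdot\|_p$ is the norm of $\L^p(\T^d)$, and $\langle\cdot,\cdot\rangle$
is the scalar product of $\L^2(\T^d)$. For functions with other periods, norms
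and total variations are taken per unit volume.
\item $TV\{u\}$ is the total variation of $u$, and $u_+\doteq\max\{u,0\}$.
\item $\one_E$ is the characteristic function of $E$. The symbol $[i=j]$ equals
$1$ if $i=j$, and $0$ otherwise.
\end{itemize}
The next lemma lists classical facts. For (i) and (iv) see~\cite{Kr,Da}; (ii) is
from~\cite{Ku}; for (iii) see~\cite{Lu,HR}; for (v) see~\cite{KR}.

\begin{lemma}\label{Known}
Let the fluxes be of class $C^2$, and let the data be bounded and periodic.
\begin{itemize}
\item[(i)] For $\nu\geq0$, the map $S^\nu_t$ is an $\L^1$ contraction and
satisfies the maximum principle. The integral of any convex function of the
solution is nonincreasing in time. For $\nu>0$ the solution is classical when
$t>0$, and $S_t^\nu u_0\to S_tu_0$ in $\L^1$ as $\nu\to0$. For $\nu=0$, the
speed of propagation is at most the supremum of $|F'|$ on the convex hull of the
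range of the data.
\item[(ii)] $\|S^\nu_tw-S_tw\|_1\leq C_d\sqrt{\nu t}\;TV\{w\}$.
\item[(iii)] If $\widetilde S_t$ is the semigroup of another flux
$\widetilde F$, then
$\|S_tw-\widetilde S_tw\|_1\leq C_d\,t\,\sup|F'-\widetilde F'|\;TV\{w\}$, the
supremum being taken on the convex hull of the range of $w$.
\item[(iv)] Let $d=1$, let $w$ have period $r$, and let $F''\geq\kappa>0$ on the
convex hull of its range. Then $S_tw$ differs from the mean of $w$ by at most
$r/(\kappa t)$.
\item[(v)] If $d=1$, then $S_tw=W_x(t,\cdot)$, where $W$ is the viscosity
solution of $W_t+F(W_x)=0$ whose initial datum is a primitive of $w$. Lipschitz
viscosity solutions obey the comparison principle.
\end{itemize}
\end{lemma}

We shall need averaging operators adapted to an arbitrary basis.

\begin{lemma}\label{Gop}
Let $a_1,\dots,a_d$ be a basis of $\R^d$. Set $X_i\doteq a_i\cdot\nabla$ and
$G\doteq(1-\sum_iX_i^2)^{-1}$ on $\T^d$. Then $G$ is the convolution with an
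even probability density, and $X_iG$ is the convolution with a kernel whose
$\L^1$ norm is at most $1$. Moreover,
\begin{equation}\label{Gest}
\|X_iX_jG\theta\|_2^2~\leq~\langle\theta,(1-G)\theta\rangle~\leq~\|\theta\|_2^2
\qquad\forall~\theta\in\L^2(\T^d).
\end{equation}
\end{lemma}

\begin{proof}
If $p_s$ is the heat kernel of $\R^d$, then
\[
G\theta(x)~=~\int_0^\infty e^{-s}\int_{\R^d}
\theta\Big(x+\sum_iy_ia_i\Big)\,p_s(y)\,dy\,ds .
\]
The first two assertions follow, since $\|\partial_ip_s\|_{\L^1}=(\pi s)^{-1/2}$
and $\int_0^\infty e^{-s}(\pi s)^{-1/2}ds=1$. The symbol of $X_iX_jG$ is bounded
in modulus by that of $1-G$, which lies in $[0,1]$. This gives~\eqref{Gest}.
\end{proof}

In particular, for $R>0$ the operator $G_R\doteq(1-R^2\Delta)^{-1}$ maps $\C$
into itself. For $1\leq p\leq\infty$ and $|\xi|=1$, it satisfies
\begin{equation}\label{GR}
\|\xi\cdot\nabla G_Rw\|_p\leq\frac{\|w\|_p}{R},\qquad
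\|\Delta G_Rw\|_p\leq\frac{2\|w\|_p}{R^2},\qquad
\|G_Rw\|_1\leq\Big(1+\frac1R\Big)\|w\|_*\,.
\end{equation}

Finally, we measure the nonlinearity of $F$ by its distance from its chords; a
similar quantity is used in one dimension in~\cite{Ma}. Given an interval
$B=(p,p+\ve)\subset[0,1]$, set
\begin{equation}\label{FB}
\lambda_B\doteq\frac{F(p+\ve)-F(p)}{\ve},\qquad
F_B(v)\doteq F(v)-F(p)-\lambda_B\,(v-p),
\end{equation}
so that $F_B$ vanishes at both ends of $B$. Then define
\[
\mathfrak d(\ve)~\doteq~\inf_{|B|=\ve}\ \min_{|\xi|=1}\ \max_{v\in\overline B}\
|\xi\cdot F_B(v)|.
\]

\begin{lemma}\label{Chord}
If $F$ satisfies {\bf (ND)}, there is $c_0>0$ such that
$\mathfrak d(\ve)\geq c_0\,\ve^{2/\alpha}$ for all $\ve\in(0,1]$.
\end{lemma}

\begin{proof}
Let $g\doteq\xi\cdot F_B$ with $|\xi|=1$, and let
$s\doteq(\ve/2K)^{1/\alpha}\leq\ve/2$. By {\bf (ND)}, the set $\{|g'|\leq s\}$
has measure at most $\ve/2$. Hence $|g'|>s$ at some point of $B$. If
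$K'\doteq\max\{1,\sup|F''|\}$, then $|g'|\geq s/2$ on a subinterval of $B$ of
length $s/(2K')$. It follows that $\max_{\overline B}|g|\geq s^2/(8K')$.
\end{proof}

\section{Upper estimates}\label{sec:up}

In this section $C$ denotes constants that depend only on $d$.

\subsection{Small dissipation implies small oscillation}

\begin{proposition}\label{PropKey}
Let $F$ satisfy {\bf (ND)}, and let $u(t)=S^\nu_tu_0$ with $\nu\geq0$ and
$u_0\in\C$. Let $0<t_1<t_2$, and let $1/\ve$ be a positive integer. If
\begin{equation}\label{Rcond}
0~<~R~\leq~\frac{(t_2-t_1)\,\mathfrak d(\ve)}{\sqrt d\;\ve}\,,
\end{equation}
then
\begin{equation}\label{key}
\big\|u(t_1)-G_Ru(t_1)\big\|_1~\leq~
C\bigg(\ve+\frac{\|u(t_1)\|_2^2-\|u(t_2)\|_2^2}{\ve}\bigg).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{Known}(i) we may assume that $\nu>0$. Set $\tau\doteq t_2-t_1$.
All time integrals are over $[t_1,t_2]$ unless otherwise stated.

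\medskip\noindent{\bf 1.}
Fix a band $B=(p,p+\ve)\subset[0,1]$, and let
$\mathcal L\doteq\partial_t+\lambda_B\cdot\nabla-\nu\Delta$. For every
$k\in[0,1]$ there is a nonnegative measure $m_k$ such that
\begin{equation}\label{mk}
\mathcal L(u-k)_++\dv\big[\one_{\{u>k\}}\,(F_B(u)-F_B(k))\big]~=~-m_k .
\end{equation}
Its mass on $[t_1,t_2]\times\T^d$ is
\[
\mu(k)~\doteq~\int_{\T^d}(u(t_1)-k)_+\,dx-\int_{\T^d}(u(t_2)-k)_+\,dx .
\]
For $k=p+s\ve$ with $s\in[0,1]$, we introduce the functions
\[
\theta\doteq\frac{(u-p)_+-(u-p-\ve)_+}{\ve},\qquad
\eta_k\doteq\frac{(u-k)_+-(1-s)(u-p)_+-s\,(u-p-\ve)_+}{\ve}.
\]
Let $\chi\doteq\one_{\{u\in B\}}$ and $V(t)\doteq\int_{\T^d}\chi(t,x)\,dx$. Then
\[
0\leq\theta\leq1,\qquad\theta(1-\theta)\leq\chi,\qquad
|\eta_k|\leq\chi/4,\qquad|\nabla\eta_k|\leq|\nabla\theta| .
\]
All error terms will be bounded by
\begin{equation}\label{Omega}
\Omega_B~\doteq~V(t_1)+V(t_2)+\frac1\tau\int V(t)\,dt
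+\frac1{\ve^2}\int_B\mu(k)\,dk .
\end{equation}
The balance of the entropy $\int_B(u-k)_+\,dk$ gives
\begin{equation}\label{visc}
\nu\int\|\nabla\theta\|_2^2\,dt~=~\frac1{\ve^2}\int_B\mu(k)\,dk~\leq~\Omega_B .
\end{equation}
Moreover, on $\overline B$ the function $\mu$ differs from its affine
interpolant by $\ve\int(\eta_k(t_1)-\eta_k(t_2))\,dx$. In modulus, this is at
most $\ve\,(V(t_1)+V(t_2))/4$. The interpolant is nonnegative, so its maximum is
at most twice its mean. Therefore
\begin{equation}\label{mumax}
\max_{k\in\overline B}\mu(k)~\leq~\frac2\ve\int_B\mu(k)\,dk
+\ve\,\big(V(t_1)+V(t_2)\big)~\leq~2\ve\,\Omega_B .
\end{equation}

\noindent{\bf 2.}
Taking linear combinations of~\eqref{mk} at the levels $p$, $k$ and $p+\ve$, and
using $F_B(p)=F_B(p+\ve)=0$, we obtain
\begin{align}
\ve\,\mathcal L\theta~&=~-\dv\big[\chi\,F_B(u)\big]+m_{p+\ve}-m_p,\label{eq0}\\
F_B(k)\cdot\nabla\theta~&=~\ve\,\mathcal L\eta_k+\dv\rho_k
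+m_k-(1-s)\,m_p-s\,m_{p+\ve},\label{eqk}
\end{align}
where
\[
\rho_k~\doteq~\chi\,\Big[\big(\one_{\{u>k\}}-1+s\big)F_B(u)
+\big(\theta-\one_{\{u>k\}}\big)F_B(k)\Big].
\]
Choose $k_1,\dots,k_d\in\overline B$ so as to maximize
$|\det(F_B(k_1),\dots,F_B(k_d))|$. The maximum is positive because
$\mathfrak d(\ve)>0$. By Cramer's rule, for every $v\in\overline B$ the
coordinates of $F_B(v)$ in the basis $\{F_B(k_i)\}$ lie in $[-1,1]$. Set
\[
X_i~\doteq~\frac\tau\ve\,F_B(k_i)\cdot\nabla,\qquad\qquad\eta_i~\doteq~\eta_{k_i}.
\]
Then~\eqref{eq0} and~\eqref{eqk} take the form
\begin{align}
\mathcal L\theta~&=~\frac1\tau\sum_jX_jA_{0j}+\sigma_0,\label{sys0}\\
\frac1\tau X_i\theta~&=~\mathcal L\eta_i+\frac1\tau\sum_jX_jA_{ij}+\sigma_i,
\qquad i=1,\dots,d.\label{sysi}
\end{align}
Here $|A_{ij}|\leq2\chi$. By~\eqref{mumax}, each signed measure $\sigma_i$ has
total mass at most $4\Omega_B$.

\medskip\noindent{\bf 3.}
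Let $G$ be the operator of Lemma~\ref{Gop} associated with $X_1,\dots,X_d$. Set
\[
\varphi_i\doteq X_iG\theta,\qquad\qquad
E(t)\doteq\langle\theta,(1-G)\theta\rangle=\sum_i\langle X_i\theta,\varphi_i\rangle .
\]
We claim that
\begin{equation}\label{Eavg}
\frac1\tau\int E(t)\,dt~\leq~C\,\Omega_B .
\end{equation}
The functions $\theta$, $\eta_i$, $\varphi_i$ are Lipschitz continuous on
$[t_1,t_2]\times\T^d$, and $|\varphi_i|\leq1$. We test~\eqref{sysi} with
$\varphi_i$. The measure $\sigma_i$ contributes at most $4\Omega_B$.
By~\eqref{Gest},
\[
\frac1\tau\int\big|\langle A_{ij},X_j\varphi_i\rangle\big|\,dt
~\leq~2\,\Omega_B^{1/2}\Big(\frac1\tau\int E\,dt\Big)^{1/2}.
\]
The remaining term is
\[
\int\langle\mathcal L\eta_i,\varphi_i\rangle\,dt
~=~\Big[\langle\eta_i,\varphi_i\rangle\Big]_{t_1}^{t_2}
+2\nu\int\langle\nabla\eta_i,\nabla\varphi_i\rangle\,dt
-\int\langle\eta_i,\mathcal L\varphi_i\rangle\,dt .
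\]
The boundary term is at most $V(t_1)+V(t_2)$. Since
$\|\nabla\varphi_i\|_2\leq\|\nabla\theta\|_2$, the second term is at most
$2\Omega_B$, by~\eqref{visc}. For the third one, $\mathcal L$ commutes with
$X_iG$, so~\eqref{sys0} gives
\[
\int\langle\eta_i,\mathcal L\varphi_i\rangle\,dt
~=~\frac1\tau\sum_j\int\langle\eta_i,X_iX_jGA_{0j}\rangle\,dt
-\iint X_iG\eta_i\;d\sigma_0 .
\]
This is at most $C\Omega_B$ in modulus, because
$\|\eta_i\|_2\|A_{0j}\|_2\leq V(t)$ and $|X_iG\eta_i|\leq1$. Summing over $i$,
we find
\[
\frac1\tau\int E\,dt~\leq~C\,\Omega_B
+C\,\Omega_B^{1/2}\Big(\frac1\tau\int E\,dt\Big)^{1/2},
\]
and~\eqref{Eavg} follows.

\medskip\noindent{\bf 4.}
We now carry this bound back to the time $t_1$. The quantity
\[
\Gamma(t)~\doteq~\langle\theta,1-G\theta\rangle
~=~E(t)+\int_{\T^d}\theta(1-\theta)\,dx
\]
lies between $E(t)$ and $E(t)+V(t)$. Its time average is thus at most
$C\Omega_B$. We have $\Gamma'=\langle\theta_t,1-2G\theta\rangle$, and
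$\langle\lambda_B\cdot\nabla\theta,1-2G\theta\rangle=0$ because $G$ is
symmetric. Testing~\eqref{sys0} with $1-2G\theta$ on $[t_1,t]$, we get
\[
|\Gamma(t)-\Gamma(t_1)|~\leq~2\nu\int\|\nabla\theta\|_2^2\,dt
+\frac2\tau\sum_j\int\big|\langle A_{0j},\varphi_j\rangle\big|\,dt+4\Omega_B
~\leq~C\,\Omega_B .
\]
Hence $\Gamma(t_1)\leq C\Omega_B$.

\medskip\noindent{\bf 5.}
By the choice of the levels $k_i$, for every $\xi\in\R^d$ we have
\[
\mathfrak d(\ve)\,|\xi|~\leq~\sum_i|\xi\cdot F_B(k_i)|
~\leq~\sqrt d\,\Big(\sum_i|\xi\cdot F_B(k_i)|^2\Big)^{1/2}.
\]
Together with~\eqref{Rcond}, this shows that the symbol of $-\sum_iX_i^2$
dominates that of $-R^2\Delta$. Consequently
$\langle\theta,G_R\theta\rangle\geq\langle\theta,G\theta\rangle$. Since
$|a-b|\leq a(1-b)+b(1-a)$ for $a,b\in[0,1]$, at time $t_1$ we obtain
\[
\|\theta-G_R\theta\|_1~\leq~2\,\langle\theta,1-G_R\theta\rangle
~\leq~2\,\Gamma(t_1)~\leq~C\,\Omega_B .
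\]
Finally, divide $[0,1]$ into $1/\ve$ bands $B$, and denote by $\theta_B$ the
corresponding functions. Then $u=\ve\sum_B\theta_B$. The bands are disjoint, so
\[
\sum_B\Omega_B~\leq~3+\frac1{\ve^2}\int_0^1\mu(k)\,dk
~=~3+\frac{\|u(t_1)\|_2^2-\|u(t_2)\|_2^2}{2\ve^2}\,.
\]
This proves~\eqref{key}.
\end{proof}

\subsection{Choice of a good scale}

\noindent{\bf Proof of Theorem~\ref{ThmU}.}
Let $u(t)\doteq S_t^\nu u_0$ and $v(t)\doteq S^{\nu'}_tv_0$. Throughout the
proof, $h$ is small in terms of $F$ and $T$.

\medskip\noindent{\bf 1.} Set
\[
n\doteq\bigg\lfloor\Big(\frac{\alpha\,|\log h|}{\log|\log h|}\Big)^{1/2}\bigg\rfloor,
\qquad\ve\doteq\frac1n,\qquad J\doteq\Big\lfloor\frac{n^2}{16}\Big\rfloor,\qquad
t_j\doteq h^{1/4}\,n^{4j/\alpha}.
\]
Since $\log n\leq\frac12\log|\log h|$, we have $t_J\leq h^{1/8}\leq T$. The
function $\|u(t)\|_2^2+\|v(t)\|_2^2$ is nonincreasing and takes values in
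$[0,2]$. Hence there is $j\in\{0,\dots,J-1\}$ such that it drops by at most
$2/J\leq64\,\ve^2$ on $[t_j,t_{j+1}]$.

Let $R\doteq t_j/\ve^2$. By Lemma~\ref{Chord},
\[
\frac{(t_{j+1}-t_j)\,\mathfrak d(\ve)}{\sqrt d\,\ve}
~\geq~\frac{c_0\,t_j}{2\sqrt d}\;\ve^{-1-2/\alpha}~\geq~R .
\]
Proposition~\ref{PropKey} therefore gives
\begin{equation}\label{osc}
\|u(t_j)-G_Ru(t_j)\|_1+\|v(t_j)-G_Rv(t_j)\|_1~\leq~C\ve .
\end{equation}

\noindent{\bf 2.}
Applying $G_R$ to the equation, and using~\eqref{GR} and $t_j\geq h^{1/4}$, we
find
\[
\|G_Ru(t_j)-G_Ru_0\|_1~\leq~\frac{d\,t_j\sup|F|}{R}+\frac{2h\,t_j}{R^2}
~\leq~\ve .
\]
The same bound holds for $v$. Moreover, $\|G_Ru_0-G_Rv_0\|_1\leq2h^{3/4}$
by~\eqref{GR}. Thus the function $w\doteq G_Ru_0\in\C$ satisfies
\[
\|u(t_j)-w\|_1+\|v(t_j)-w\|_1~\leq~C\ve,\qquad\qquad TV\{w\}~\leq~d\,h^{-1/4}.
\]
By $\L^1$ contraction and Lemma~\ref{Known}(ii),
\[
\|u(T)-v(T)\|_1~\leq~C\ve+\big\|S^\nu_{T-t_j}w-S^{\nu'}_{T-t_j}w\big\|_1
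~\leq~C\ve+C\sqrt T\,h^{1/4}.
\]
This yields~\eqref{upper}.\qed

\begin{remark}\label{Rem1d}
Let $d=1$, $u^\nu(t)=S^\nu_tu_0$ and $u(t)=S_tu_0$. By~\cite{CL}, the primitives
of $u^\nu$ and $u$ differ by $O(\sqrt\nu)$ on $[0,T]$. Hence
$\|G_R(u^\nu-u)\|_1=O(\sqrt\nu/R)$. Divide $[T/2,T]$ into $\ve^{-2}$ equal
intervals, and apply Proposition~\ref{PropKey} on one where both solutions lose
energy $O(\ve^2)$. We may take $R$ of order $\ve^{1+2/\alpha}$, which gives
$\|u^\nu(T)-u(T)\|_1=O(\ve+\sqrt\nu\,\ve^{-1-2/\alpha})$. For the best choice of
$\ve$, this is $O(\nu^{\alpha/(4\alpha+4)})$, uniformly on $\C$.
\end{remark}

\section{Lower estimates}\label{sec:low}

The flux that we construct consists of steep ramps, acting alternately in the
directions $x_1$ and $x_2$, and of a much weaker nonlinear term. A ramp carries
the mass lying above its level into the next depression. The weak term then
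averages the result in the transversal direction. We first describe patterns
that reproduce themselves under these two operations.

\subsection{A self-reproducing family of patterns}

Let $w_0:\R\to[-1,1]$ be $1$-periodic with nonpositive mean, and let $W_0$ be a
primitive of $w_0$. We set
\[
W_\infty(x)~\doteq~\min_{x'\leq x}W_0(x')~=~\min_{x-1\leq x'\leq x}W_0(x'),
\qquad\qquad\mathcal Rw_0~\doteq~W_\infty' .
\]
The function $\mathcal Rw_0$ is periodic and nonpositive, and has the same mean
as $w_0$.

\begin{lemma}\label{Relax}
Let $f\in C^2(\R)$ be nondecreasing, with $f=0$ on $(-\infty,0]$ and $f=1$ on
$[3\delta,+\infty)$. Assume that $\mathcal Rw_0=-\one_E$, where $E$ consists of
at most two intervals per period. Then the entropy solution of $w_t+f(w)_x=0$
with datum $w_0$ satisfies
\[
\|w(t)-\mathcal Rw_0\|_1~\leq~6\,\big(3\delta+1/t\big).
\]
\end{lemma}

\begin{proof}
Let $W$ be the viscosity solution of $W_t+f(W_x)=0$ with datum $W_0$. The
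function $W_\infty$ is nonincreasing, so it is a stationary solution. By
comparison, and since $f\geq0$, we have $W_\infty\leq W(t)\leq W_0$. Therefore
\[
\int_0^t\!\!\int_0^1(w-3\delta)_+\,dx\,ds~\leq~\int_0^t\!\!\int_0^1f(w)\,dx\,ds
~\leq~\int_0^1(W_0-W_\infty)\,dx~\leq~1 .
\]
The inner integral on the left is nonincreasing in time. It follows that
$\int_0^1w(t)_+\,dx\leq\zeta$, where $\zeta\doteq3\delta+1/t$. For
$x-1\leq x'\leq x$ we then get
\[
W(t,x)~\leq~W(t,x')+\zeta~\leq~W_0(x')+\zeta .
\]
Thus $0\leq W(t)-W_\infty\leq\zeta$, and the integral of $w(t)-\mathcal Rw_0$
over any interval is at most $\zeta$ in modulus. On $E$ the integrand is
nonnegative, so $E$ contributes at most $2\zeta$ to the $\L^1$ norm. Outside $E$
we write $|w|=2w_+-w$, and obtain a contribution of at most $4\zeta$.
\end{proof}

The following functions are defined on $[0,1)$ and extended periodically. For
$i\in\{0,1\}$, let
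\[
I_i\doteq\Big[\frac i2,\ \frac i2+\frac12\Big),\qquad\qquad
A_i\doteq\Big[\frac i2+\frac38,\ \frac i2+\frac12\Big).
\]
Given a pair of flags $\phi=(\phi_0,\phi_1)\in\{0,1\}^2$ and a bit
$b\in\{0,1\}$, the \emph{output pattern} is
\begin{equation}\label{D}
D_{\phi,b}~\doteq~\sum_{i=0}^1\Big(\frac34\,\phi_i+\frac18\,[i=b]\Big)\one_{A_i}.
\end{equation}
Its mean does not depend on $b$. Next we define, in terms of $\phi$ only, a sign
$s(x)$ and a new pair of flags $\psi(x)=(\psi_0(x),\psi_1(x))$.
\begin{itemize}
\item $s=1$ on the initial subinterval of $I_j$ of length $(4-\phi_j)/16$, for
$j=0,1$. Elsewhere $s=-1$.
\item $\psi_i=0$ on $A_i$, and also on the initial subinterval of $I_j$ of length
\[
\ell_{ij}~\doteq~\frac{4+3\phi_j-4\,[i=j]}{96},\qquad j=0,1 .
\]
Elsewhere $\psi_i=1$.
\end{itemize}
Note that $s=1$ on the subintervals of length $\ell_{ij}$, and $s=-1$ on
$A_0\cup A_1$. Let $b'(x)\doteq b$ where $s(x)=1$, and $b'(x)\doteq1-b$ where
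$s(x)=-1$. The \emph{input pattern} is
\begin{equation}\label{Kdef}
K_{\phi,b}(x,y)~\doteq~s(x)\,\big[1-D_{\psi(x),b'(x)}(y)\big]~\in~[-1,1].
\end{equation}
All these functions are constant on the cells of the grid of mesh $1/96$.

\begin{lemma}\label{Gate}
For every $y$, the row $K_{\phi,b}(\cdot,y)$ has nonpositive mean, and
\begin{equation}\label{rows}
\mathcal R\big[K_{\phi,b}(\cdot,y)\big]~=~
\begin{cases}
-\phi_0\one_{A_0}-\phi_1\one_{A_1}&\text{if }\ y\notin A_0\cup A_1,\\
-\one_{A_b}&\text{if }\ y\in A_b,\\
\ \ 0&\text{if }\ y\in A_{1-b}.
\end{cases}
\end{equation}
In particular,
\begin{equation}\label{avg}
\int_0^1\mathcal R\big[K_{\phi,b}(\cdot,y)\big]\,dy~=~-D_{\phi,b},\qquad\qquad
\int_0^1\!\!\int_0^1K_{\phi,b}\,dx\,dy~=~-\int_0^1D_{\phi,b}\,dx .
\end{equation}
\end{lemma}

\begin{proof}
If $y\notin A_0\cup A_1$, the row is $s$. On $I_j$ its primitive first
increases, and then decreases with slope $-1$. It returns to its starting value
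at distance $\phi_j/8$ from the right end of $I_j$. This gives the first case.

Now let $y\in A_i$. The row is $w_i$ if $i=b$, and $w_i+\frac18$ if $i\neq b$,
where
\[
w_i~\doteq~\frac78-\frac34\psi_i\quad\text{on }\{s=1\},\qquad\qquad
w_i~\doteq~-1+\frac34\psi_i\quad\text{on }\{s=-1\}.
\]
On $I_j$ the function $w_i$ is first positive and then negative. The integral of
its positive part is
\[
\frac34\,\ell_{ij}+\frac18\cdot\frac{4-\phi_j}{16}
~=~\frac{4+\phi_j-2\,[i=j]}{64}.
\]
Furthermore, $w_i=-1$ on $A_i$. On the rest of $I_j\cap\{s=-1\}$, which has
length $(4+\phi_j-2[i=j])/16$, we have $w_i=-1/4$. Hence the integral of $w_i$
over $I_j\setminus A_i$ is zero, for $j=0,1$. The primitive of $w_i$ therefore
reaches new minima exactly on $A_i$, and $\mathcal Rw_i=-\one_{A_i}$. The row
$w_i+\frac18$ has mean zero, so its primitive is periodic and
$\mathcal R(w_i+\frac18)=0$.

The three sets of rows in~\eqref{rows} have measures $3/4$, $1/8$ and $1/8$.
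This gives~\eqref{avg}.
\end{proof}

\subsection{The flux}

Fix an integer $m\geq8$ such that $\frac12+\frac2m<\beta$, and set
\[
\gamma\doteq1/m,\qquad q\doteq3k+3,\qquad p\doteq1+m\,(q+17).
\]
From now on $N$ ranges over the sufficiently large powers of $2$, and $C,c$ are
positive constants independent of $N$. To each $N$ we attach the interval of
values
\[
J_N~\doteq~\big[(2N)^{-\gamma},\,N^{-\gamma}\big]
\]
and the parameters
\begin{equation}\label{param}
Q\doteq\big\lceil N^{1/2+\gamma}\big\rceil,\quad H\doteq\frac{|J_N|}{2Q+2},\quad
\delta\doteq N^{-2},\quad\Phi\doteq N^{-q},\quad
\kappa\doteq\Phi N^{-17},\quad\Lambda\doteq96N^{13}.
\end{equation}
Observe that $\kappa=N^{-\gamma(p-1)}$, and that
\begin{equation}\label{Hsize}
H~\geq~c\,N^{-1/2-2\gamma}~\geq~N^{-1}.
\end{equation}
Let $c_n\doteq c_{n,N}$ be the midpoint of $J_N$ plus $nH$, for $|n|\leq Q+1$.
Let $\mathbf e_n$ be the first coordinate vector if $n$ is even, and the second
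one if $n$ is odd. Let $\mathfrak r\in C^k(\R)$ be the function that increases
from $0$ to $1$ and whose derivative is a multiple of $(1-z^2)_+^k$. It
satisfies $\mathfrak r(-z)=1-\mathfrak r(z)$. We define
\begin{equation}\label{flux}
F(v)~\doteq~F_0(v)+\sum_N\sum_{|n|\leq Q}\Phi\;
\mathfrak r\Big(\frac{v-c_n}{\delta H}\Big)\,\mathbf e_n,\qquad
F_0(v)\doteq\big(v^p,\dots,v^{p+d-1}\big).
\end{equation}
The ramps $[c_n-\delta H,\,c_n+\delta H]$ are pairwise disjoint. On $J_N$ we
have
\begin{equation}\label{speeds}
|F'|\leq C\,\Phi N^3,\qquad|F_0'|\leq C\kappa,\qquad
(v^p)''\geq c\kappa,\qquad(v^{p+1})''\geq c\kappa .
\end{equation}

\begin{lemma}
The flux~\eqref{flux} belongs to $C^k([0,1];\R^d)$ and satisfies {\bf (ND)}.
\end{lemma}

\begin{proof}
The series converges uniformly, because $\sum_NQ\Phi<\infty$. Since
$\delta H\geq N^{-3}$, the derivatives of $F-F_0$ of orders $1,\dots,k$ are
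$O(N^{-3})$ on $J_N$. They tend to zero as $v\to0$, so $F$ is of class $C^k$.

As $F'$ is bounded, it suffices to check {\bf (ND)} for $|\xi|\geq c$ and $s$
small. Each $J_N$ is the union of at most $CN$ intervals on which
$\tau+\xi\cdot F'$ is a polynomial of degree less than $p+d$. The ramps
contribute terms of degree at most $2k<p-1$. The coefficients of
$v^{p-1},\dots,v^{p+d-2}$ are thus $p\xi_1,\dots,(p+d-1)\xi_d$, and one of them
is bounded away from zero. By Remez's inequality, such a polynomial is at most
$s$ in modulus on a subset of $[0,1]$ of measure at most $Cs'$, where
$s'\doteq s^{1/(p+d)}$. The same holds on the interval to the right of all the
$J_N$. The measure in {\bf (ND)} is therefore at most
\[
Cs'+\sum_N\min\big\{N^{-\gamma},\,CNs'\big\}
~\leq~Cs'+C\,(s')^{\gamma/4}\sum_NN^{-\gamma(1-\gamma/4)+\gamma/4}
~\leq~C\,(s')^{\gamma/4}.\qedhere
\]
\end{proof}

All the data below depend only on $(x_1,x_2)$, so we may assume that $d=2$. We
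fix $N$. The next lemma says that the true evolution turns the input pattern
into the output pattern.

\begin{lemma}\label{Step}
Let $|n|\leq Q-1$, $\sigma=\pm1$ and $r>0$. Denote by $x$ the coordinate in the
direction $\mathbf e_n$, and by $y$ the other one. Set
\[
P\doteq c_n+\sigma H\,K_{\phi,b}\Big(\frac{x}{\Lambda r},\frac yr\Big),\qquad
\overline P\doteq c_n-\sigma H\,D_{\phi,b}\Big(\frac{x}{\Lambda r}\Big),\qquad
\tau(r)\doteq\frac{(N^2\Lambda+N^{20})\,r}{\Phi}.
\]
Then, per unit area,
\begin{equation}\label{step}
\big\|S_{\tau(r)}P-\overline P\big\|_1~\leq~C\,H\,N^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the affine map
\[
\Theta(w)~\doteq~c_n+\sigma H\big((1-2\delta)\,w-\delta\big).
\]
On $[-1,1]$ it differs from $c_n+\sigma Hw$ by at most $3\delta H$. The interval
$\Theta([-1,1])$ meets the interior of no ramp except the one centered at $c_n$.
The interval $\Theta([-1,0])$ meets the interior of no ramp at all. We
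abbreviate $K=K_{\phi,b}$ and $D=D_{\phi,b}$, and denote by $Z$ the function
in~\eqref{rows}. All three are evaluated at the rescaled variables. By $\L^1$
contraction, it is enough to show that $S_{\tau(r)}\Theta(K)$ is within
$CHN^{-2}$ of $\Theta(-D)$.

\medskip\noindent{\bf 1.}
Let $t'\doteq N^2\Lambda r/\Phi$, and let $\widetilde S_t$ be the semigroup of
the flux $F-F_0$. Since $TV\{\Theta(K)\}\leq CH/r$, Lemma~\ref{Known}(iii)
and~\eqref{speeds} give
\[
\big\|S_{t'}\Theta(K)-\widetilde S_{t'}\Theta(K)\big\|_1
~\leq~C\,t'\kappa\,\frac Hr~\leq~CHN^{-2}.
\]
On $\Theta([-1,1])$ the $y$-component of $F-F_0$ is constant. The rows therefore
evolve independently under $\widetilde S_t$. Writing
$\widetilde S_t\Theta(K)=\Theta(w)$, we find for both signs of $\sigma$ that
\[
w_t+\frac{\Phi}{(1-2\delta)H}\,f(w)_x~=~0,\qquad\qquad
f(w)\doteq\mathfrak r\Big(\frac{(1-2\delta)w-\delta}{\delta}\Big).
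\]
This $f$ satisfies the assumptions of Lemma~\ref{Relax}. When the period in $x$
and the coefficient of $f(w)_x$ are normalized to $1$, the time $t'$ becomes at
least $N^2$. Lemmas~\ref{Relax} and~\ref{Gate} then yield
\begin{equation}\label{phase1}
\big\|S_{t'}\Theta(K)-\Theta(Z)\big\|_1~\leq~CHN^{-2}.
\end{equation}

\noindent{\bf 2.}
Let $t''\doteq N^3r/\kappa$, so that $t'+t''=\tau(r)$. The datum $\Theta(Z)$
takes values in $\Theta([-1,0])$, where $F-F_0$ is constant. It is independent
of $x$ in each of four strips per period. The speed of propagation is at most
$C\kappa$. Hence, outside a set of relative area
$C\kappa t''/(\Lambda r)\leq CN^{-2}$, the function $S_{t''}\Theta(Z)$ coincides
with one-dimensional solutions in the variable $y$. By Lemma~\ref{Known}(iv)
and~\eqref{speeds}, these differ from their means by at most
\[
\frac{r}{c\,\kappa\,t''}~=~\frac{N^{-3}}{c}~\leq~CHN^{-2}.
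\]
By~\eqref{avg}, the means are given by $\Theta(-D)$. On the exceptional set the
difference is at most $H$. Thus
$\|S_{t''}\Theta(Z)-\Theta(-D)\|_1\leq CHN^{-2}$. Together with~\eqref{phase1}
and $\L^1$ contraction, this proves~\eqref{step}.
\end{proof}

\subsection{The cascade}

We now nest $N$ copies of this mechanism. The scales are
\[
r_N\doteq\kappa N^2,\qquad\qquad r_j\doteq\Lambda^{j-N}r_N,\qquad j=0,\dots,N.
\]
Their reciprocals are integers. For $j<N$, let $\mathcal G_j$ be the standard
grid of squares of side $r_{j+1}/96$ on $\T^2$, and let
$\mathcal G_N\doteq\{\T^2\}$. Write $x^{(j)}\doteq x_1$ for even $j$, and
$x^{(j)}\doteq x_2$ for odd $j$.

Given a bit $b$, we define by downward induction a \emph{type}
$(n_j,\sigma_j,\phi^j,b_j)$, which is a function on $\T^2$ constant on the
squares of $\mathcal G_j$. We start from $n_N=0$, $\sigma_N=1$, $\phi^N=(0,0)$
and $b_N=b$. Let $s,\psi,b'$ be the functions in~\eqref{Kdef} associated with
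$(\phi^{j+1},b_{j+1})$, evaluated at $x^{(j+1)}/r_{j+1}$. Then we set
\begin{equation}\label{rec}
\sigma_j\doteq\sigma_{j+1}\,s,\qquad n_j\doteq n_{j+1}+\sigma_j,\qquad
\phi^j\doteq\psi,\qquad b_j\doteq b'.
\end{equation}
Since $N$ is even, $n_j$ has the parity of $j$. Thus $x^{(j)}$ is the coordinate
in the direction $\mathbf e_{n_j}$. The functions $n_j$, $\sigma_j$, $\phi^j$ do
not depend on $b$. Finally, define
\[
U_j^b~\doteq~
\begin{cases}
c_{n_j}-\sigma_jH\,D_{\phi^j,b_j}\big(x^{(j)}/r_j\big)&\text{where }\ |n_j|\leq Q,\\
c_{0,N}&\text{elsewhere.}
\end{cases}
\]
These functions take values in $J_N$.

\begin{lemma}\label{Cascade}
Let $T>0$. If $N$ is large enough, then $U_0^0$ and $U_0^1$ have the same
average on each square of the standard grid of mesh $r_0$, and
\begin{equation}\label{sep}
\big\|S_TU_0^0-S_TU_0^1\big\|_1~\geq~H/64 .
\end{equation}
\end{lemma}

\begin{proof}
The first assertion holds because the mean of $D_{\phi,b}$ does not depend
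on~$b$.

\medskip\noindent{\bf 1.}
We first show that the levels rarely leave $J_N$. By~\eqref{Kdef}
and~\eqref{rec},
\begin{equation}\label{ident}
n_j-\sigma_jD_{\phi^j,b_j}\Big(\frac{x^{(j)}}{r_j}\Big)
~=~n_{j+1}+\sigma_{j+1}K_{\phi^{j+1},b_{j+1}}
\Big(\frac{x^{(j+1)}}{r_{j+1}},\frac{x^{(j)}}{r_j}\Big).
\end{equation}
Let $M_j\doteq n_j-\sigma_j\int_0^1D_{\phi^j,b_j}$. This is the average of the
left-hand side on the squares of $\mathcal G_j$. Each square of
$\mathcal G_{j+1}$ is a union of period cells of the right-hand side, and its
average there is $M_{j+1}$ by~\eqref{avg}. Hence $M_N,M_{N-1},\dots,M_0$ is a
martingale on the probability space $\T^2$. We have $|M_j-n_j|\leq1$, so its
increments are at most $3$ in modulus. Azuma's inequality~\cite{Az} gives
\begin{equation}\label{bad}
\operatorname{meas}\big\{|n_j|\geq Q\big\}
~\leq~2\exp\Big(-\frac{(Q-2)^2}{18N}\Big)~\leq~N^{-3}.
\end{equation}

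\noindent{\bf 2.}
We claim that, for $0\leq j<N$,
\begin{equation}\label{onestep}
\big\|S_{\tau(r_j)}U^b_j-U^b_{j+1}\big\|_1~\leq~CHN^{-2}.
\end{equation}
Consider a square of $\mathcal G_{j+1}$ on which $|n_{j+1}|\leq Q-1$.
By~\eqref{ident}, on this square $U_j^b$ and $U^b_{j+1}$ coincide with the
functions $P$ and $\overline P$ of Lemma~\ref{Step}, with $r=r_j$. If $j=N-1$
the square is the whole torus, and~\eqref{onestep} is~\eqref{step}.

Otherwise the square has side $\Lambda^2r_j/96$. By~\eqref{speeds} and the
finite speed of propagation, $S_{\tau(r_j)}U^b_j=S_{\tau(r_j)}P$ on the square,
except in a boundary layer of relative area at most
\[
C\;\frac{\Phi N^3\,\tau(r_j)}{\Lambda^2r_j}~\leq~C\,\frac{N^{23}}{N^{26}}
~=~CN^{-3}.
\]
In view of~\eqref{bad}, the boundary layers and the remaining squares have total
area at most $CN^{-3}$, and $N^{-3}\leq HN^{-2}$. Summing~\eqref{step} over the
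good squares, we obtain~\eqref{onestep}.

\medskip\noindent{\bf 3.}
The total time $t_*\doteq\sum_{j<N}\tau(r_j)$ satisfies
$t_*\leq4N^{20}r_{N-1}/\Phi\leq N^{-8}\leq T$. By~\eqref{onestep} and $\L^1$
contraction,
\[
\big\|S_{t_*}U_0^b-U_N^b\big\|_1~\leq~CH/N .
\]
It remains to see that $U_N^b$ hardly moves up to the time $T$. Take the map
$\Theta$ in the proof of Lemma~\ref{Step} with $n=0$ and $\sigma=1$, and let
$w^b\doteq\Theta\big(-D_{\phi^N,b}(x_1/r_N)\big)$. This function is within
$3\delta H$ of $U_N^b$, and $F-F_0$ is constant on the convex hull of its range.
By Lemma~\ref{Known}(iii), comparing with a constant flux, for $t\leq T$ we have
\[
\|S_tw^b-w^b\|_1~\leq~C\,T\kappa\,\frac H{r_N}~=~C\,T\,HN^{-2}.
\]
Therefore $\|S_TU_0^b-U_N^b\|_1\leq C(1+T)H/N$. By~\eqref{D} we have
$\|U_N^0-U_N^1\|_1=H/32$, and~\eqref{sep} follows.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{ThmL}.}

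\medskip\noindent{\bf 1.}
Given a large integer $1/h$, let $N$ be the smallest power of $2$ for which
$r_0\leq h^2$. Then $N\to\infty$ as $h\to0$. Since $r_0\leq2^{-N}$ for every
$N$, we have $N\leq C|\log h|$. By~\eqref{Hsize} and the choice of $m$,
\[
H~\geq~c\,|\log h|^{-\beta}.
\]
The function $U_0^0-U_0^1$ has mean zero on each square of the grid of mesh
$r_0$. Hence $|P_h(U_0^0-U_0^1)|\leq Cr_0/h\leq Ch$. Set
\[
u_0\doteq U_0^0,\qquad\qquad v_0\doteq U_0^1+P_h\big(U_0^0-U_0^1\big).
\]
The distance of $J_N$ from $\{0,1\}$ is much larger than $h$, so $u_0,v_0\in\C$.
Clearly $P_hu_0=P_hv_0$. By Lemma~\ref{Cascade} and $\L^1$ contraction,
\[
\|S_Tu_0-S_Tv_0\|_1~\geq~H/64-Ch .
\]
This proves~\eqref{lower1}.

\medskip\noindent{\bf 2.}
Given a small $\nu>0$, take the data just constructed with
$1/h=\lceil\nu^{-2}\rceil$. They satisfy $\|u_0-v_0\|_*\leq Ch\leq C\nu^2$. By
Duhamel's formula for~\eqref{VCL},
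\[
\big\|S^\nu_tu_0-S^\nu_tv_0\big\|_1
~\leq~C\Big(1+\frac1{\sqrt{\nu t}}\Big)\|u_0-v_0\|_*
+C\int_0^t\frac{dt'}{\sqrt{\nu t'}}\,.
\]
For $t=\nu^2$ the right-hand side is at most $C\sqrt\nu$. By $\L^1$ contraction,
the same bound holds at the time $T$. The triangle inequality
and~\eqref{lower1} now give
\[
\big\|S^\nu_Tu_0-S_Tu_0\big\|_1+\big\|S^\nu_Tv_0-S_Tv_0\big\|_1
~\geq~c\,|\log h|^{-\beta}-C\sqrt\nu .
\]
Since $|\log h|\leq3|\log\nu|$, this proves~\eqref{lower2}.\qed

\begin{thebibliography}{99}
\small

\bibitem{ABC} F.~Ancona, A.~Basti, F.~Camilli, Kolmogorov $\ve$-entropy of
numerical solutions for scalar conservation laws with convex flux,
arXiv:2605.07427 (2026).

\bibitem{Az} K.~Azuma, Weighted sums of certain dependent random variables,
\emph{T\^ohoku Math. J.} {\bf 19} (1967), 357--367.

\bibitem{BP} F.~Bouchut, B.~Perthame, Kru\v zkov's estimates for scalar
conservation laws revisited, \emph{Trans. Amer. Math. Soc.} {\bf 350} (1998),
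2847--2870.

\bibitem{Br} A.~Bressan, An ill posed Cauchy problem for a hyperbolic system in
two space dimensions, \emph{Rend. Sem. Mat. Univ. Padova} {\bf 110} (2003),
103--117.

\bibitem{CR} G.-Q.~Chen, M.~Rascle, Initial layers and uniqueness of weak
entropy solutions to hyperbolic conservation laws, \emph{Arch. Ration. Mech.
Anal.} {\bf 153} (2000), 205--220.

\bibitem{CL} M.~G.~Crandall, P.-L.~Lions, Two approximations of solutions of
Hamilton--Jacobi equations, \emph{Math. Comp.} {\bf 43} (1984), 1--19.

\bibitem{Da} C.~M.~Dafermos, \emph{Hyperbolic Conservation Laws in Continuum
Physics}, 4th ed., Springer, 2016.

\bibitem{De} N.~Depauw, Non unicit\'e des solutions born\'ees pour un champ de
vecteurs BV en dehors d'un hyperplan, \emph{C. R. Math. Acad. Sci. Paris}
{\bf 337} (2003), 249--252.

\bibitem{FL} U.~S.~Fjordholm, K.~O.~Lye, Convergence rates of monotone schemes
for conservation laws for data with unbounded total variation, \emph{J. Sci.
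Comput.} {\bf 91} (2022).

\bibitem{GP} F.~Golse, B.~Perthame, Optimal regularizing effect for scalar
conservation laws, \emph{Rev. Mat. Iberoam.} {\bf 29} (2013), 1477--1504.

\bibitem{HR} H.~Holden, N.~H.~Risebro, \emph{Front Tracking for Hyperbolic
Conservation Laws}, 2nd ed., Springer, 2015.

\bibitem{KR} K.~H.~Karlsen, N.~H.~Risebro, A note on front tracking and the
equivalence between viscosity solutions of Hamilton--Jacobi equations and
entropy solutions of scalar conservation laws, \emph{Nonlinear Anal.} {\bf 50}
(2002), 455--469.

\bibitem{Kr} S.~N.~Kruzhkov, First order quasilinear equations in several
independent variables, \emph{Math. USSR Sb.} {\bf 10} (1970), 217--243.

\bibitem{Ku} N.~N.~Kuznetsov, Accuracy of some approximate methods for computing
the weak solutions of a first-order quasi-linear equation, \emph{USSR Comput.
Math. Math. Phys.} {\bf 16} (1976), 105--119.

\bibitem{Lax54} P.~D.~Lax, Weak solutions of nonlinear hyperbolic equations and
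their numerical computation, \emph{Comm. Pure Appl. Math.} {\bf 7} (1954),
159--193.

\bibitem{Lax78} P.~D.~Lax, Accuracy and resolution in the computation of
solutions of linear and nonlinear equations, in \emph{Recent Advances in
Numerical Analysis}, Academic Press, 1978, 107--117.

\bibitem{LPT} P.-L.~Lions, B.~Perthame, E.~Tadmor, A kinetic formulation of
multidimensional scalar conservation laws and related equations, \emph{J. Amer.
Math. Soc.} {\bf 7} (1994), 169--191.

\bibitem{Lu} B.~J.~Lucier, A moving mesh numerical method for hyperbolic
conservation laws, \emph{Math. Comp.} {\bf 46} (1986), 59--69.

\bibitem{Ma} E.~Marconi, Regularity estimates for scalar conservation laws in
one space dimension, \emph{J. Hyperbolic Differ. Equ.} {\bf 15} (2018),
623--691.

\bibitem{NT} H.~Nessyahu, E.~Tadmor, The convergence rate of approximate
solutions for nonlinear scalar conservation laws, \emph{SIAM J. Numer. Anal.}
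{\bf 29} (1992), 1505--1519.

\bibitem{Pa} E.~Yu.~Panov, Existence of strong traces for generalized solutions
of multidimensional scalar conservation laws, \emph{J. Hyperbolic Differ. Equ.}
{\bf 2} (2005), 885--908.

\bibitem{Ta} L.~Tartar, Compensated compactness and applications to partial
differential equations, in \emph{Nonlinear Analysis and Mechanics: Heriot--Watt
Symposium, Vol.~IV}, Pitman, 1979, 136--212.

\bibitem{Va} A.~Vasseur, Strong traces for solutions of multidimensional scalar
conservation laws, \emph{Arch. Ration. Mech. Anal.} {\bf 160} (2001), 181--193.

\end{thebibliography}

\end{document}
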